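\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\TT{\mathcal{T}}
\def\WW{\mathcal{W}}
\def\eps{\varepsilon}
\newcommand\Ve{V^{\mathrm{even}}}
\newcommand\Vo{V^{\mathrm{odd}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\range}{Range}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof that High-Dimensional Lipschitz Functions\\ are Typically Flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integer-valued function on a graph is a \emph{homomorphism height function} if it changes by exactly one along each edge, and a \emph{Lipschitz height function} if it changes by at most one. Peled proved that uniformly random functions of either kind are flat on $\Z_n^d$ for large $d$, and on $\Z_n^d\times\Z_2^{d_0}$ for all $d\ge2$. With one vertex pinned to zero, the height at a point has tails $\exp(-c_dt^d)$ and the range is of order $(\log n)^{1/d}$. We give a short, self-contained proof of his theorem. We also prove the level set estimate behind it, in its original generality and without the logarithmic loss in the exponent. The proof approximates a level set by recording where it cuts a sparse dominating tree, and inverts the shift transformation by a random guess.
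\end{abstract}

\section{Introduction}

This paper concerns two models of random surfaces on a finite connected graph $G$ with vertex set $V$. A function $f:V\to\Z$ is a \emph{homomorphism height function} if it changes by exactly one along each edge, and a \emph{Lipschitz height function} if it changes by at most one. A \emph{boundary condition} consists of a non-empty set $B\subseteq V$ and a function $\mu:B\to\Z$. It is a \emph{one-point} boundary condition if $|B|=1$ and $\mu=0$. We write $\Hom(G,B,\mu)$ and $\Lip(G,B,\mu)$ for the sets of height functions of the two kinds which extend $\mu$, and we put $\range(f):=|f(V)|$.

Peled showed that both models are flat on high-dimensional tori. Below, $\Z_n$ is the $n$-cycle, $\Z_2$ is a single edge, and products of graphs are Cartesian.

\begin{theorem}[{Peled \cite[Theorem 1.1]{P17}}]\label{thm:flat}
There is an integer $d_0$, and there are constants $C_d,c_d>0$, with the following property. Let $n$ be even, and let $G$ be either $\Z_n^d$ with $d\ge d_0$, or $\Z_n^d\times\Z_2^{d_0}$ with $d\ge2$. Let $f$ be uniformly distributed on $\Hom(G,B,\mu)$ or on $\Lip(G,B,\mu)$, the set in question being non-empty.
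\begin{enumerate}
\item[(a)] If $\mu\le0$ then $\P(f(x)\ge t)\le\exp(-c_dt^d)$ for all $x\in V$ and $t\ge3$.
\item[(b)] If $\mu=0$ then $\P\big(\range(f)\ge C_d\log^{1/d}n\big)\le n^{-4d}$.
\item[(c)] If $(B,\mu)$ is a one-point boundary condition then
\[
\P\big(c_d\log^{1/d}n\le\range(f)\le C_d\log^{1/d}n\big)\ge1-n^{-3d}.
\]
\end{enumerate}
\end{theorem}

We give a short proof of this theorem and of the level set estimate on which it rests, Theorem~\ref{thm:level} below. Everything we use is proved here.

The proof is a Peierls argument, and it meets a well-known obstacle. On a torus of degree $\Delta$, a given level set with $\Delta\tau$ edges has probability at most $2^{-\tau}$, but the number of candidates can exceed $2^\tau$ (see \cite{FS18}). One therefore shows that all candidates are covered by a few \emph{approximations}, and then improves the estimate among the level sets which share an approximation. We shorten both steps. An approximation is read off from the edges in which the level set cuts a fixed tree, followed by one greedy pruning. The improved estimate comes from tossing a biased coin at each vertex whose status the approximation leaves in doubt.

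We close the introduction with an account of earlier work and of what we take from it. The homomorphism model on general graphs is due to Benjamini, H\"aggstr\"om and Mossel \cite{BHM00}, and its flatness on the hypercube to Kahn \cite{K01} and Galvin \cite{G03}. Peled's proof of Theorem~\ref{thm:flat} divides level sets into two classes according to their roughness. Each class has its own transformation and its own structure theorem \cite[Theorems 4.5 and 4.13]{P17}. Independently, Galvin, Kahn, Randall and Sorkin \cite{GKRS15} proved a contour estimate for the closely related model of proper $3$-colorings. They combine a flow between colorings with the approximations of Galvin and Kahn \cite{GK04}, which descend from Sapozhenko \cite{S87}. The simplest earlier construction of approximations that we know is that of Feldheim and Spinka \cite{FS18,FS19}. It finds, by covering arguments, a small set whose neighborhood meets every edge of the contour, converts this set into a crude approximation, and then refines it. In our proof the tree replaces the first two of these stages. There is one transformation, with a fixed direction, and no division by roughness.

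A random tree which dominates much of the graph and uses each edge with small probability appears in the work of Hadas and Peled \cite{HP26} on the hard-core model, under the name \emph{local expansion}. There it encodes a sparse sample of a coarse-grained configuration inside an entropy estimate. That is the closest precedent for our first step. We are not aware of an earlier use of such a tree to approximate individual contours. Our pruning is the greedy algorithm of Kleitman and Winston \cite{KW82} and Sapozhenko \cite{S87}, and we count the doubtful vertices as in \cite{FS18}. The coin tossing is a relative of the flows in \cite{GK04,GKRS15} and of the counting of minimal vertex covers in \cite{FS18}. From \cite{P17} we keep the shift transformation (see also \cite{GKRS15}), the elementary properties of odd sets, and the use of nested level sets. Lemma~\ref{lem:sheets} is an argument of Tim\'ar \cite{T13}, the lower bound on the range follows Benjamini, Yadin and Yehudayoff \cite{BYY07}, and the passage to Lipschitz functions is Yadin's bijection \cite[Theorem 2.11]{P17}.

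\section{Results and discussion}

\subsection{Definitions}

A \emph{torus} is a graph $G=\Z_{n_1}\times\cdots\times\Z_{n_d}$ with even side lengths $2\le n_1\le\cdots\le n_d$. Its degree $\Delta$ satisfies $d\le\Delta\le2d$. Put $\alpha:=n_1\cdots n_{d-1}$. As in \cite{P17}, the torus is \emph{non-linear} if $\log n_d\le\alpha/(d\log^3d)$. Since $|V|=\alpha n_d$ and $\alpha\ge2^{d-1}$, non-linear tori satisfy
\begin{equation}\label{eq:nonlinear}
\log|V|=o(\alpha/\Delta).
\end{equation}
Throughout, $o(\cdot)$ refers to $d\to\infty$ and is uniform in all other parameters, and $O(\cdot)$ hides an absolute constant.

We denote the bipartition classes of $G$ by $\Ve$ and $\Vo$. When a non-empty set $\Hom(G,B,\mu)$ is under discussion, the classes are named so that its members are even on $\Ve$ and odd on $\Vo$. For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one endpoint in $S$. The endpoints of these edges, on both sides, are the \emph{boundary vertices} of $S$.

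\subsection{Level sets}

Let $\mu\le0$ and $f\in\Hom(G,B,\mu)$. Let $A(f)$ be the set of vertices joined to $B$ by a path on which $f\le0$. Let $S(f,x)$ be the component of $x$ in $V\setminus A(f)$, or the empty set if $x\in A(f)$. The \emph{level set of $f$ around $x$} is $\partial S(f,x)$. We write $\Omega_{x,L}$ for the set of $f$ for which it has $L$ edges. More generally, $\Omega_{(x_1,\dots,x_k),(L_1,\dots,L_k)}$ consists of those $f\in\bigcap_i\Omega_{x_i,L_i}$ whose level sets around $x_1,\dots,x_k$ are pairwise disjoint.

\begin{theorem}\label{thm:level}
Let $G$ be a non-linear torus whose dimension exceeds a sufficiently large absolute constant. Let $\mu\le0$ and let $f$ be uniformly distributed on $\Hom(G,B,\mu)\ne\emptyset$. Then for all $k$, all $x_1,\dots,x_k\in V$ and all integers $L_1,\dots,L_k\ge1$,
\[
\P\big(f\in\Omega_{(x_1,\dots,x_k),(L_1,\dots,L_k)}\big)\le\prod_{i=1}^k0.9^{\,L_i/\Delta-1}.
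\]
\end{theorem}

Since $\Delta\le2d$, this implies the level set theorem \cite[Theorem 2.8]{P17}, in which the bound is $d^k\exp\big(-c\sum_iL_i/(d\log^2d)\big)$. Further consequences of that theorem are drawn in \cite{P17}. Of these we repeat only Theorem~\ref{thm:flat}.

\subsection{Proof Sketch and Reader's Guide}

Let $S=S(f,x)$ and $|\partial S|=\Delta\tau$.

{\bf The transformation:} Shifting $f$ inside $S$ by one lattice step, and lowering it by one, erases the level set. It also leaves $\tau$ vertices at which we may write $\pm1$ freely. Thus $f$ has at least $2^\tau$ images $g$, and $f$ can be recovered from $g$ once $S$ is known. It therefore suffices to guess $S$ from $g$ with probability exponentially larger than $2^{-\tau}$.

{\bf The tree:} The torus contains a tree with $|V|/\sqrt\Delta$ vertices in which every vertex has a neighbor. A typical translate of it meets $\partial S$ in only $O(\tau/\sqrt\Delta)$ edges, and there are $e^{o(\tau)}$ possibilities for these. They determine $S$ on the whole tree, and this settles all but $O(\tau)$ vertices of the torus. Pruning leaves $1.01\tau$ doubtful boundary vertices.

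{\bf The guess:} A doubtful vertex outside $S$ costs at most one coin toss of probability $3/5$. A doubtful vertex inside $S$ costs a toss of probability $2/5$, but only if $g$ is negative there. After a random reflection this happens half of the time. The guess thus succeeds with probability roughly $(3/5)^{1.01\tau}$ or more, which is enough.

{\bf Reader's guide:} Section~\ref{sec:prelim} contains four geometric lemmas. Theorem~\ref{thm:level} is proved in Section~\ref{sec:level}, and Theorem~\ref{thm:flat} in Section~\ref{sec:height}.

\section{Preliminaries}\label{sec:prelim}

{\bf The torus:} We regard $V$ as an abelian group with standard generators $e_1,\dots,e_d$. The $\Delta$ distinct elements among $\pm e_1,\dots,\pm e_d$ are the \emph{steps}. A \emph{line} in direction $i$ is a coset of the subgroup generated by $e_i$. We write $N(X)$ for the set of vertices having a neighbor in $X$, and $\dist$ for the graph distance.

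\begin{lemma}\label{lem:tree}
For large $d$, the torus contains a tree $\TT$ with at most $|V|/\sqrt\Delta$ vertices such that every vertex of $G$ has a neighbor in $\TT$.
\end{lemma}
\begin{proof}
This is the standard construction of a connected dominating set. Select each vertex independently with probability $p=(\log\Delta)/\Delta$. Then add one neighbor of each vertex having no selected neighbor. The resulting set $R$ satisfies $N(R)=V$, and $\E|R|\le(p+e^{-p\Delta})|V|$. Fix an outcome with $|R|\le|V|(1+\log\Delta)/\Delta$.

If a superset of $R$ is disconnected, then two of its components are within distance $3$. Otherwise a shortest path between different components would contain a vertex with no neighbor in $R$. Hence adding at most two vertices reduces the number of components. So $R$ lies in a connected set of size at most $3|R|\le|V|/\sqrt\Delta$, and we take a spanning tree of that set.
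\end{proof}

{\bf Odd sets:} A set $S\subseteq V$ is \emph{odd} if $N(S\cap\Ve)\subseteq S$, or equivalently, if $N(\Vo\setminus S)\cap S=\emptyset$. For an odd set $S$ and a step $e$, put
\[
S_e:=\{v\in S\ |\ v+e\notin S\},\qquad\tau(S):=|S\cap\Vo|-|S\cap\Ve|.
\]
Then $S_e\subseteq\Vo$, and $u\mapsto u-e$ is a bijection from $S\cap\Ve$ to $(S\cap\Vo)\setminus S_e$. Therefore
\begin{equation}\label{eq:directions}
|S_e|=\tau(S)\text{ for every step }e,\qquad|\partial S|=\Delta\tau(S).
\end{equation}
We encode $S$ by the set $I(S):=(\Ve\cap S)\cup(\Vo\setminus S)$. Directly from the definitions,
\begin{equation}\label{eq:independent}
\text{$I(S)$ spans no edge, and $\partial S$ is the set of edges with no endpoint in $I(S)$.}
\end{equation}

The next lemma is the only isoperimetric statement we need.

\begin{lemma}\label{lem:iso}
Let $S$ be odd, let $x,b\in V$, and let $X\subseteq V$ have at most $\ell$ points on each line. If $x+X\subseteq S$ and $(b+X)\cap S=\emptyset$, then $|X|\le d\ell\,\tau(S)$.
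\end{lemma}
\begin{proof}
Choose $x=y_0,y_1,\dots,y_d=b$ so that $y_i-y_{i-1}$ is a multiple of $e_i$. For each $w\in X$ there is an $i$ with $y_{i-1}+w\in S$ and $y_i+w\notin S$. The line in direction $i$ through $y_{i-1}+w$ then meets $S_{e_i}$. For a given $i$ there are at most $\tau(S)$ such lines, by \eqref{eq:directions}, and each accounts for at most $\ell$ points $w$.
\end{proof}

{\bf Odd cutsets:} Let $\CC(x,b,\tau)$ be the family of odd sets $S$ with $x\in S$, $b\notin S$ and $\tau(S)=\tau$, such that $S$ and $V\setminus S$ are connected and have at least two vertices each. Link two edges of $\partial S$ if they lie on a common $4$-cycle, and call the resulting connected classes the \emph{sheets} of $S$.

\begin{lemma}\label{lem:sheets}
A set $S\in\CC(x,b,\tau)$ has at most $\max(1,\Delta\tau/\alpha)$ sheets.
\end{lemma}
\begin{proof}
We show that a sheet $\Pi\ne\partial S$ has at least $\alpha$ edges. The \emph{parity} of a closed walk will mean the parity of the number of times it traverses edges of $\Pi$. Some closed walk has parity one: leave $S$ through $\Pi$ and return through $\partial S\setminus\Pi$.

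Every $4$-cycle has an even number of edges in $\partial S$, and hence in $\Pi$. So parity is preserved when two consecutive steps are exchanged, and when a step is cancelled against its inverse. These moves turn any closed walk into a sequence of full turns around lines. Thus a full turn around some line, say in direction $i$, has parity one. The same moves show that turns around parallel lines have equal parity. Hence each of the $|V|/n_i\ge\alpha$ lines in direction $i$ contains an edge of $\Pi$.
\end{proof}

\begin{lemma}\label{lem:net}
For $S\in\CC(x,b,\tau)$ there is a set $K$ of at most $16\tau/\Delta$ boundary vertices such that every boundary vertex is within distance $6$ of $K$. In particular $\tau\ge\Delta/16$.
\end{lemma}
\begin{proof}
Call a vertex \emph{heavy} if it lies on at least $\Delta/2$ edges of $\partial S$. By \eqref{eq:directions} there are at most $4\tau$ heavy vertices. Let $\{v,u\}\in\partial S$ with $v\in S$. For each step $e$, if the even vertex $v+e$ is in $S$ then so is its neighbor $u+e$. So one of $\{v,v+e\}$ and $\{u,u+e\}$ is in $\partial S$. It follows that every edge of $\partial S$ has a heavy endpoint.

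Now choose neighbors $v'\in S$ of $v$ and $u'\notin S$ of $u$. Since $S$ is odd, $N(v')\subseteq S$ and $N(u')\cap S=\emptyset$. So each of the $\Delta$ translates of the path $v',v,u,u'$ by a step crosses $\partial S$, and contains a heavy vertex. A vertex lies on at most four of these translates. Hence there are at least $\Delta/4$ heavy vertices within distance $3$ of both $u$ and $v$.

Let $K$ be a maximal set of boundary vertices with pairwise distances at least $7$. The balls of radius $3$ around its points are disjoint, so $|K|\Delta/4\le4\tau$.
\end{proof}

\section{Proof of Level Set Theorem}\label{sec:level}

In this section $G$ is a non-linear torus, $d$ is large, and $\mu\le0$.

\subsection{Reduction to an Expanding Transformation}

Let $f\in\Hom(G,B,\mu)$ and $S=S(f,x)$. The outer endpoint of an edge of $\partial S$ is in $A(f)$ and the inner endpoint is not. Hence
\begin{equation}\label{eq:values}
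\text{each edge of $\partial S$ joins a vertex of $S$ with $f=1$ to a vertex of $A(f)$ with $f=0$.}
\end{equation}
In particular $S$ is odd, and $\Omega_{x,L}$ is empty unless $\Delta$ divides $L$.

\begin{theorem}\label{thm:expand}
Let $x\in V$ and let $\tau\ge2$ be an integer. To each $f\in\Omega_{x,\Delta\tau}$ one can assign a set $T(f)\subseteq\Hom(G,B,\mu)$ of functions which agree with $f$ outside $S(f,x)$, in such a way that
\[
|\Omega|\le0.9^{\tau}\,|T(\Omega)|\quad\text{for all }\Omega\subseteq\Omega_{x,\Delta\tau},\qquad\text{where }T(\Omega):=\bigcup_{f\in\Omega}T(f).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
An index with $L_i\le\Delta$ contributes a factor of at least $1$ and may be dropped. So assume that each $L_i/\Delta$ is an integer and is at least $2$. Write $\Omega^j:=\Omega_{(x_1,\dots,x_j),(L_1,\dots,L_j)}$ and $\Omega^0:=\Hom(G,B,\mu)$. Apply Theorem~\ref{thm:expand} at $x_k$. By induction on $k$, it suffices to show that $T(\Omega^k)\subseteq\Omega^{k-1}$.

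Let $f\in\Omega^k$, $g\in T(f)$ and $i<k$. The component $S':=S(f,x_i)$ is disjoint from $S(f,x_k)$, so $g=f$ on $S'\cup A(f)$. Hence $A(g)\supseteq A(f)$, and $A(g)$ contains every outer neighbor of $S'$. A path from $B$ enters $S'$ at a vertex with $g=1$, so $A(g)\cap S'=\emptyset$. Thus $S(g,x_i)=S'$, and $g\in\Omega^{k-1}$.
\end{proof}

\subsection{Definition of the Transformation}

Let $f\in\Omega_{x,\Delta\tau}$, $S:=S(f,x)$ and $e:=e_1$. For $\sigma\in\{-1,1\}$ and $\eps\in\{-1,1\}^{S_e}$, define
\[
g_{f,\sigma,\eps}(v):=\begin{cases}
f(v)&v\notin S,\\
\sigma\cdot(f(v+e)-1)&v\in S\setminus S_e,\\
\eps_v&v\in S_e.
\end{cases}
\]
Let $T(f)$ be the set of these functions. By \eqref{eq:directions} there are $2^{\tau+1}$ pairs $(\sigma,\eps)$.

\begin{lemma}\label{lem:shift}
The function $g=g_{f,\sigma,\eps}$ belongs to $\Hom(G,B,\mu)$, and the triple $(\sigma,g,S)$ determines $f$ and $\eps$. If $(\sigma,\eps)$ is uniformly random, then $g(v)$ is uniform on $\{-1,1\}$ for each odd boundary vertex $v$ of $S$.
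\end{lemma}
\begin{proof}
An odd boundary vertex $v$ lies in $S$ and has $f(v)=1$, so $f(v+e)-1=\pm1$. This gives the last claim. Together with \eqref{eq:values}, it also shows that $g$ changes by one along the edges of $\partial S$. The same is clear for edges within $V\setminus S$ or within $S\setminus S_e$. Any other edge joins some $v\in S_e$ to an even vertex $w\in S$. Then $w+e\in S$ is adjacent to $v+e\notin S$, so $f(w+e)=1$ and $g(w)=0$, as required. Also $g=\mu$ on $B$, since $B\cap S=\emptyset$.

Finally, $\eps$ is the restriction of $g$ to $S_e$, and $f(v)=1+\sigma g(v-e)$ for every $v\in S$. Indeed, if $v-e\in S$ then $v-e\in S\setminus S_e$ and this is the definition of $g$. If $v-e\notin S$ then $f(v)=1$ and $g(v-e)=0$.
\end{proof}

\subsection{A Structure Theorem for Odd Cutsets}

We call $W\subseteq V$ an \emph{approximation} of an odd set $S$ if $W\supseteq I(S)$ and $W\setminus I(S)$ consists of at most $1.01\,\tau(S)$ boundary vertices of $S$.

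\begin{theorem}\label{thm:approx}
For all $x,b\in V$ and $\tau\ge\Delta/16$, there is a family $\WW(x,b,\tau)$ of at most $e^{o(\tau)}$ sets which contains an approximation of every $S\in\CC(x,b,\tau)$.
\end{theorem}

Fix such $x,b,\tau$. Note that any fixed power of $\Delta\tau$ is $e^{o(\tau)}$. Call $Y\subseteq V$ \emph{admissible} if there is an $S\in\CC(x,b,\tau)$ such that each point of $Y$ is within distance $1$ of a boundary vertex of $S$.

\begin{lemma}\label{lem:count}
The number of admissible sets of size at most $k$ is at most $\Delta^{O(k)}e^{o(\tau)}$.
\end{lemma}
\begin{proof}
Let $Y$ be admissible on account of $S$, and take $K$ from Lemma~\ref{lem:net}. Let $H$ be the graph on $V$ which joins vertices at distance at most $14$. The endpoints of linked edges are within distance $2$ of each other, and $6+2+6=14$. Hence the points of $K\cup Y$ within distance $6$ of a given sheet form an $H$-connected set. So $K\cup Y$ has no more $H$-components than $S$ has sheets.

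Put $s:=\lfloor k+16\tau/\Delta\rfloor+1$. Choose a root in each component and walk around a spanning tree of that component. This lists $K\cup Y$, with repetitions, as a sequence of length $2s$ in which every term other than a root is within distance $14$ of its predecessor. Record which terms are roots, which terms belong to $Y$, and the increments leading to the non-root terms. There are at most $(4\Delta^{15})^{2s}=\Delta^{O(k)}e^{o(\tau)}$ such records. It remains to choose the roots. Put $L:=\Delta\tau$.

If $L\ge\alpha$, Lemma~\ref{lem:sheets} and \eqref{eq:nonlinear} leave at most $|V|^{L/\alpha}=e^{o(\tau)}$ choices.

If $L<\alpha$, there is one sheet. We may then add any boundary vertex to $K$ and use it as the only root. Writing $0\le v_i<n_i$, consider the set
\[
\{v\in V\ |\ v_d-v_1-\cdots-v_{d-1}\equiv0\text{ or }1\pmod{n_d}\}.
\]
It is connected, contains $0$ and has $2\alpha$ points. It has at most two points on each line, because $n_i\le n_d$. Fix a connected subset $X\ni0$ of it with $2L+1$ points. Since $|X|>2d\tau$, Lemma~\ref{lem:iso} shows that $x+X$ or $b+X$ meets both $S$ and its complement, and so contains a boundary vertex. This leaves at most $4L+2=e^{o(\tau)}$ choices.
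\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Take the tree $\TT$ of Lemma~\ref{lem:tree}, and choose for each $v\in V$ a neighbor $\pi(v)$ in $\TT$. Let $S\in\CC(x,b,\tau)$ and $I:=I(S)$.

{\bf Step 1: Placing the tree.} By \eqref{eq:directions}, the translate of any fixed edge by a uniform $z\in V$ lies in $\partial S$ with probability $2\tau/|V|$. By Markov's inequality, at least half of all $z$ are \emph{good} for $S$, meaning that
\begin{enumerate}
\item[(i)] at most $8\tau/\sqrt\Delta$ edges of $\TT+z$ lie in $\partial S$, and
\item[(ii)] at most $8\tau$ vertices $v$ satisfy $\{v+z,\pi(v)+z\}\in\partial S$.
\end{enumerate}
Consequently, for any subfamily of $\CC(x,b,\tau)$, some $z$ is good for at least half of its members. Iterating, we obtain a list of at most $1+\log_2|\CC(x,b,\tau)|$ translations which contains a good one for every $S$. By \eqref{eq:independent}, $S$ is determined by its boundary vertices, and these form an admissible set of size at most $2\Delta\tau$. By Lemma~\ref{lem:count}, the list therefore has length $O(\Delta\tau\log\Delta)=e^{o(\tau)}$. Pick from it a $z$ which is good for $S$.

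{\bf Step 2: Reading $S$ on the tree.} Let $Y$ be the set of endpoints of the edges in (i). By \eqref{eq:independent}, an edge of $\TT+z$ is in $\partial S$ exactly when both its endpoints are in $Y$. Since the tree is connected, $Y$ and one further bit determine which of its vertices are in $S$, and hence which are in $I$. They therefore determine
\[
W_0:=V\setminus N\big(I\cap(\TT+z)\big).
\]
As $I$ spans no edge, $I\subseteq W_0$. If $v+z\in W_0\setminus I$, then neither $v+z$ nor $\pi(v)+z$ is in $I$, so the edge between them is in $\partial S$. By (ii), $W_0\setminus I$ consists of at most $8\tau$ boundary vertices.

{\bf Step 3: Pruning.} Start with $F=\emptyset$. As long as some $v\in I$ has more than $\sqrt\Delta$ neighbors in $W_0\setminus N(F)$, add such a $v$ to $F$. Each addition removes more than $\sqrt\Delta$ vertices of $W_0\setminus I$, so the final set $F$ is admissible and $|F|\le8\tau/\sqrt\Delta$. Put
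\[
W_1:=W_0\setminus N(F),\qquad W:=\big\{v\in W_1\ \big|\ |N(v)\cap W_1|\le\sqrt\Delta\big\}.
\]
Then $I\subseteq W\subseteq W_0$. Each $v\in W\setminus I$ sends at least $\Delta-\sqrt\Delta$ edges out of $W$. These edges have no endpoint in $I$, so they lie in $\partial S$, and different $v$ give different edges. Hence
\[
|W\setminus I|\le\frac{\Delta\tau}{\Delta-\sqrt\Delta}\le1.01\tau,
\]
and $W$ is an approximation of $S$.

The set $W$ is determined by $z$, one bit, and the admissible sets $Y$ and $F$, each of size at most $16\tau/\sqrt\Delta$. By Lemma~\ref{lem:count} there are $\Delta^{O(\tau/\sqrt\Delta)}e^{o(\tau)}=e^{o(\tau)}$ possibilities.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expand}}

Fix an ordering of $V$. Given $g\in\Hom(G,B,\mu)$ and $b\in B$, the following random procedure guesses the component of $b$ in the complement of an unknown set $S$.
\begin{enumerate}
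\item Make one of the following choices. With probability $0.95$, return $\{b\}$ and stop. For each integer $j\ge\Delta/16$ and each $W\in\WW(x,b,j)$, continue with $W$ with probability $0.95^j$. With the remaining probability, give up. By Theorem~\ref{thm:approx}, the listed probabilities sum to at most $0.95+\sum_{j\ge\Delta/16}0.96^j\le1$ when $d$ is large.
\item Put $Z:=B\cup(\Ve\setminus W)$. Go through the odd vertices $v\in W$ with $g(v)<0$ in order. If currently $N(v)\subseteq Z$, skip $v$. Otherwise, with probability $3/5$ \emph{accept} $v$ and add $N(v)$ to $Z$, and with probability $2/5$ \emph{reject} $v$.
\item Return the component of $b$ in $Z^+:=Z\cup\{v\ |\ N(v)\subseteq Z\}$.
\end{enumerate}
As long as some vertex of $B$ lies in none of the sets returned so far, run the procedure afresh on the first such vertex. At the end, output the complement of the union of the returned sets. Let $p_g(S)$ be the probability that the output is $S$. Then
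\begin{equation}\label{eq:total}
\sum_{S\subseteq V}p_g(S)\le1.
\end{equation}

\begin{lemma}\label{lem:guess}
Let $f\in\Omega_{x,\Delta\tau}$ with $\tau\ge2$, and let $S=S(f,x)$. If $g=g_{f,\sigma,\eps}$ with $(\sigma,\eps)$ uniformly random, then $\E\,p_g(S)\ge\big(0.95\cdot0.6^{1.01}\big)^\tau$.
\end{lemma}
\begin{proof}
Since $\tau\ge2$, the connected set $S$ has at least two vertices. Let $D$ be a component of $V\setminus S$. By \eqref{eq:values} it meets $A(f)$, so it meets $B$. Let $b$ be the first vertex of $B\cap D$. The set $V\setminus D$ is odd, and it is connected because each other component is adjacent to $S$. Put $\tau_D:=\tau(V\setminus D)$. The sets $\partial D$ partition $\partial S$, so $\sum_D\tau_D=\tau$. The output is $S$ if, for every $D$, the procedure run on $b$ returns $D$.

If $D=\{b\}$ then $\tau_D=1$, and $D$ is returned with probability at least $0.95^{\tau_D}$. In this case put $U_D^0=U_D^1=\emptyset$.

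Otherwise $V\setminus D\in\CC(x,b,\tau_D)$, and $\tau_D\ge\Delta/16$ by Lemma~\ref{lem:net}. Fix an approximation $W\in\WW(x,b,\tau_D)$ of $V\setminus D$, not depending on $(\sigma,\eps)$. Thus $W$ contains $\Ve\setminus D$ and $\Vo\cap D$. The rest of $W$ is made up of the sets
\[
U_D^0:=W\cap\Ve\cap D,\qquad U_D^1:=(W\cap\Vo)\setminus D.
\]
These consist of boundary vertices of $S$, and $|U_D^0|+|U_D^1|\le1.01\tau_D$. Consider the run which chooses $W$ and, among the vertices not skipped, accepts exactly those in $D$.

We claim that this run returns $D$. An odd vertex of $D$ has all its neighbors in $D$. So throughout the run $Z\subseteq B\cup D\subseteq V\setminus S$. Every vertex of $S$ has a neighbor in $S$, and hence $Z^+\cap S=\emptyset$. Next, let $u$ be an even vertex of $D$ which is not in $Z$ initially, so that $u\in U_D^0\setminus B$. By \eqref{eq:values}, $f(u)=0$ and $u$ is joined to $B$ by a path on which $f\le0$. The next vertex $v$ of this path lies in $\Vo\cap D\subseteq W$ and has $g(v)=f(v)=-1$. Once $v$ has been skipped or accepted, $u$ is in $Z$. Thus at the end $Z\supseteq\Ve\cap D$, and so $D\subseteq Z^+\subseteq V\setminus S$. This proves the claim.

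In this run each acceptance adds a new vertex of $U_D^0$ to $Z$. Each rejection occurs at a vertex of $U_D^1$ with $g<0$. Let $R_D$ be the number of such vertices. Since $2/5\ge(3/5)^2$,
\[
p_g(S)\ge\prod_D0.95^{\tau_D}\,(3/5)^{|U_D^0|}\,(2/5)^{R_D}\ge0.95^\tau\cdot0.6^{\sum_D(|U_D^0|+2R_D)}.
\]
By Lemma~\ref{lem:shift}, $\E[2R_D]=|U_D^1|$. The last exponent therefore has mean at most $1.01\tau$, and Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expand}]
Let $\Omega\subseteq\Omega_{x,\Delta\tau}$. By Lemma~\ref{lem:shift}, the map $(f,\sigma,\eps)\mapsto(\sigma,g_{f,\sigma,\eps},S(f,x))$ is injective. Lemma~\ref{lem:guess} and \eqref{eq:total} now give
\[
|\Omega|\,2^{\tau+1}\big(0.95\cdot0.6^{1.01}\big)^\tau
\le\sum_{f\in\Omega}\sum_{\sigma,\eps}p_{g_{f,\sigma,\eps}}\big(S(f,x)\big)
\le\sum_{\sigma}\sum_{g\in T(\Omega)}\sum_Sp_g(S)\le2|T(\Omega)|.
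\]
It remains to note that $2\cdot0.95\cdot0.6^{1.01}>1.13>1/0.9$.
\end{proof}

\section{Height, Lipschitz and Range}\label{sec:height}

We now prove Theorem~\ref{thm:flat}. Let $G=\Z_n^d\times\Z_2^m$ with $n$ even, $d\ge2$ and $d+m\ge d_0$. This torus has dimension $d+m$, and $\alpha\ge2^{d+m-2}n$. So if $d_0$ is large, it is non-linear and Theorem~\ref{thm:level} applies. The constants $c,c',C>0$ below may depend on $d$ and $m$. This is harmless, as only $m\in\{0,1,d_0,d_0+1\}$ is needed. Let $\vol(r)$ be the size of a ball of radius $r$. Such a ball contains a $d$-dimensional box of side $\min(n,\lfloor r/d\rfloor+1)$, so $\vol(r)\ge c(r+1)^d$ for all $r$ up to the diameter of $G$.

\subsection{Height}

Let $f$ be uniform on $\Hom(G,B,\mu)$ with $\mu\le0$. In proving part (a) we may assume that $t$ is an integer not exceeding the diameter. For $i\ge0$, let $A_i$ be the set of vertices joined to $B$ by a path on which $f\le i$. Let $S_i$ be the component of $x$ in $V\setminus A_i$, empty if $x\in A_i$, and put $\tau_i:=|\partial S_i|/\Delta$. Each $S_i$ is an odd set, after exchanging the names of the bipartition classes when $i$ is odd. By Theorem~\ref{thm:level},
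\begin{equation}\label{eq:moment}
\E\,1.1^{\tau_0}\le1+\sum_{j\ge1}1.1^j\,0.9^{j-1}=111.
\end{equation}

For $i\ge1$ put $B_i:=A_{i-1}\cup N(A_{i-1})$, so that $B\subseteq B_i\subseteq A_i$. Any height function which agrees with $f$ on $B_i$ has the same sets $A_0,\dots,A_{i-1}$ and $B_i$. Conditioning on $B_i$ and $f|_{B_i}$ therefore fixes $\tau_0,\dots,\tau_{i-1}$. It also makes $f-i$ a uniform homomorphism height function with non-positive boundary values on $B_i$, whose level set around $x$ is $\partial S_i$. So \eqref{eq:moment} holds for $\tau_i$ under this conditioning, and by induction
\begin{equation}\label{eq:moments}
\E\,1.1^{\tau_0+\cdots+\tau_{t-1}}\le111^t.
\end{equation}

Suppose that $f(x)\ge t$, and fix $b\in B$. For $0\le i<t$ put $r_i:=\min(i,t-1-i)$. The ball of radius $r_i$ around $x$ lies in $S_i$, and the ball of radius $r_i$ around $b$ lies in $A_i$. A ball of radius $r$ has at most $2r+1$ points on each line. Lemma~\ref{lem:iso} thus gives
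\[
\sum_{i=0}^{t-1}\tau_i\ge\sum_{i=0}^{t-1}\frac{\vol(r_i)}{(d+m)(2r_i+1)}\ge c't^d.
\]
By \eqref{eq:moments} and Markov's inequality, $\P(f(x)\ge t)\le111^t\cdot1.1^{-c't^d}$. As $d\ge2$, this proves (a) for $t\ge C$.

For $3\le t<C$ it suffices, after decreasing $c_d$, to show that $\P(f(x)\ge2)\le1/2$. Replace $f$ by $2-f$ outside $A_0$. This does not change the value $1$ taken at the outer neighbors of $A_0$, so it is an involution of $\Hom(G,B,\mu)$. It maps the event $\{f(x)\ge2\}$ into $\{f(x)\le0\}$, which gives the bound.

\subsection{Lipschitz}

We use Yadin's bijection. Fix a bipartition of $G\times\Z_2$ into even and odd vertices. Given $g\in\Lip(G,B,\mu)$, define $f$ on $G\times\Z_2$ by placing $g(v)$ and $g(v)-1$ at the two vertices above $v$, with the even value at the even vertex. Along any edge, $f$ changes by an odd number of absolute value at most $2$, hence by exactly one. Its values on $B\times\Z_2$ are determined by $\mu$, and are non-positive if $\mu\le0$. Conversely, every homomorphism height function $f$ with these boundary values comes from exactly one $g\in\Lip(G,B,\mu)$, namely $g(v)=\max(f(v,0),f(v,1))$.

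For an integer $t$, we have $g(x)\ge t$ if and only if $f\ge t$ at the vertex above $x$ which has the parity of $t$. So part (a) for Lipschitz functions on $G$ follows from part (a) for homomorphisms on $G\times\Z_2$.

\subsection{Range}

Let $f$ be sampled from either model, with $\mu=0$. Part (a), the symmetry $f\mapsto-f$ and a union bound give
\[
\P(\max|f|\ge t)\le2|V|\exp(-c_dt^d)\le n^{-4d}\qquad\text{for }t=C\log^{1/d}n
\]
when $C$ is large. Since $\range(f)\le2\max|f|+1$, part (b) follows.

For part (c), let $B=\{b\}$ and $r:=\lfloor c\log^{1/d}n\rfloor$ with $c$ small. As $2n^{-4d}\le n^{-3d}$, it suffices to show that $\P(\range(f)\le r)\le n^{-4d}$. We may assume that $r\ge1$. Then $\log n\ge c^{-d}$, so $n$ is large, and $\vol(2r)\le2^m(5r)^d\le\frac13\log n$. A maximal family of disjoint balls of radius $r$ has at least $|V|/\vol(2r)\ge n+1$ members. Fix $n$ of them which avoid $b$.

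Let $y$ be the center of one of these balls. Let $E_y$ be the event that $f(y)=f(w)+r$ for some $w$ at distance $r$ from $y$. This event depends only on the values in the ball, and it implies $\range(f)>r$. Condition on the values of $f$ outside $Q:=\{v\ |\ \dist(v,y)<r\}$. They have at most $3^{|Q|}\le\sqrt n$ extensions to $Q$. In either model, one of these is
\[
v\mapsto\min_{w\notin Q}\big(f(w)+\dist(v,w)\big).
\]
For $v=y$ the minimum is attained at distance $r$, because moving $w$ towards $y$ along a geodesic does not increase the expression. So this extension lies in $E_y$, and $E_y$ has conditional probability at least $n^{-1/2}$. The conditioning fixes the values in the other balls. Hence
\[
\P(\range(f)\le r)\le\big(1-n^{-1/2}\big)^n\le e^{-\sqrt n}\le n^{-4d}.
\]
This completes the proof of Theorem~\ref{thm:flat}.\qed

\section{Open Questions}

\begin{enumerate}
\item Low dimensions: Peled \cite{P17} asks whether flatness holds on $\Z_n^d$ for every $d\ge3$. Our argument does not reach this range, since Theorem~\ref{thm:approx} needs $(\log\Delta)/\sqrt\Delta$ to be small.
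\item The rate of decay: We did not optimize the constant $0.9$ in Theorem~\ref{thm:level}. What is the best constant as $d\to\infty$?
\end{enumerate}

\end{document}
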